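\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title[The obstruction to domination by products]
      {A short proof of the Kotschick--L\"oh\\ obstruction to domination by products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Kotschick and L\"oh showed that a rationally essential manifold is
  not dominated by a product unless its fundamental group is
  presentable by a product, and that the latter never happens for
  non-elementary hyperbolic groups, fundamental groups of rank one
  manifolds, or mapping class groups. We give short proofs of both
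  statements in their original generality. The topological part comes
  down to a finite covering and a dimension count. Rank one manifolds
  are handled by the monotonicity of an angle, and mapping class
  groups by one inequality for Dehn twists, without pseudo-Anosov
  elements.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A closed, oriented, connected manifold $M$ is said to dominate another
such manifold $N$ of the same dimension, written $M\geq N$, if some
continuous map $M\to N$ has non-zero degree. Gromov~\cite[5.36]{Gromov}
expected that many manifolds, notably the irreducible locally
symmetric spaces of non-compact type, are not dominated by products.
This was confirmed by Kotschick and L\"oh~\cite{KL} through an
obstruction in the fundamental group. The purpose of this note is to
simplify their proof.

Two notions enter the statement. Let $c_N\colon N\to B\pi_1(N)$ be the
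classifying map of the universal covering.

\begin{defn}
  A closed, oriented, connected $n$-manifold $N$ is \emph{rationally
  essential} if $(c_N)_*[N]\neq 0$ in $H_n(B\pi_1(N);\Q)$.
\end{defn}

\begin{defn}
  A \emph{product pair} in a group $G$ consists of two subgroups
  $A$, $B$ that commute elementwise and for which $AB$ has finite
  index in~$G$. An infinite group is \emph{not presentable by a
  product} if each of its product pairs has a finite member.
\end{defn}

This agrees with \cite[Definition~1.3]{KL}, since the product pairs
are exactly the images of the two factors under homomorphisms
$G_1\times G_2\to G$ with image of finite index. The main result
of~\cite{KL} is the following obstruction.

\begin{thm}[{\cite[Theorem~1.4]{KL}}]\label{t:top}
  Let $N$ be rationally essential, and suppose that $\pi_1(N)$ is not
  presentable by a product. Then $X_1\times X_2\ngeq N$ for all
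  closed, oriented, connected manifolds $X_1$, $X_2$ of positive
  dimension.
\end{thm}

Its companion verifies the algebraic hypothesis for three families.

\begin{thm}[{\cite[Theorem~1.5]{KL}}]\label{t:alg}
  A group $G$ is not presentable by a product in each of these cases:
  \begin{itemize}
  \item[\textup{(H)}] $G$ is hyperbolic and not virtually cyclic;
  \item[\textup{(N-P)}] $G=\pi_1(N)$, where $N$ is a closed,
    non-positively curved Riemannian manifold of rank one with
    $\dim N\geq 2$;
  \item[\textup{(MCG)}] $G$ is the mapping class group of a closed
    oriented surface of positive genus.
  \end{itemize}
\end{thm}

The proof of Theorem~\ref{t:top} in~\cite{KL} follows L\"oh's
preprint~\cite{Loeh}. It uses a diagram of classifying spaces to write
a multiple of $(c_N)_*[N]$ as the image of a cross product, and then
appeals to the rational acyclicity of finite groups. The later account
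by de~la~Harpe~\cite[Section~4]{Harpe} takes the same route. Closest
to our argument is a preprint of
Kotschick~\cite[Theorem~3]{Kotschick}. It assumes more, namely that
one member of each product pair is \emph{trivial}, and factors the map
to $B\pi_1(N)$ through one of the~$X_i$. We add a single observation:
a finite covering of the domain reduces the general case to that
factorisation. The diagram, the cross product and the homology of
finite groups are then all unnecessary.

The larger saving is in Theorem~\ref{t:alg}. In~\cite{KL}, case (N-P)
is deduced from the Ballmann--Eberlein theorem that geometric and
algebraic rank agree~\cite{BE} and from Eberlein's theorem on the
Euclidean de~Rham factor~\cite{Eberlein}. Case (MCG) is deduced from
Ivanov's theory of irreducible subgroups~\cite{Ivanov}. There are by
now several other criteria, based on acentral subgroups, the Powers
property or bounded cohomology~\cite{KL2}, or on acylindrical
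hyperbolicity~\cite{Osin}. The most elementary is the first
\cite[Proposition~3.2]{KL2}, but it needs an element with a small
centraliser as input. In the two cases at hand this is supplied by the
existence of closed rank one geodesics, and by pseudo-Anosov classes
together with the description of their centralisers.

Our proofs of (N-P) and (MCG) need no such element. For (N-P) we use
triangle comparison and the invariance of the Liouville measure. For
(MCG) we use only the first properties of Dehn twists and curves, and
all genera are treated at once. For (H) we merely shorten the
centraliser argument of~\cite{KL,KL2}.

Theorem~\ref{t:top} is proved in Section~\ref{s:top} and
Theorem~\ref{t:alg} in Section~\ref{s:alg}. In Section~\ref{s:sym} we
include the application to Gromov's question. No result
of~\cite{KL,KL2} is used, and the standard facts that we do use are
stated where they are needed. The further applications and variants
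in~\cite[Sections~4--7]{KL} are not revisited.

\section{The covering argument}\label{s:top}

Two based maps from a connected CW complex to a classifying space $BG$
are homotopic if they induce the same homomorphism of fundamental
groups \cite[Proposition~1B.9]{Hatcher}. This applies to maps from a
closed connected manifold, which has the homotopy type of a CW complex
\cite[Corollary~A.12]{Hatcher}.

\begin{proof}[Proof of Theorem~\ref{t:top}]
  Let $n=\dim N$, and suppose that $f\colon X_1\times X_2\to N$ has
  non-zero degree. Fix a base point $(x_0,y_0)$, and let $A$ and $B$
  be the images of $\pi_1(X_1)$ and $\pi_1(X_2)$ in $\pi_1(N)$. The
  map $f$ lifts to the connected covering of $N$ with group~$AB$. That
  covering therefore has $H_n\neq0$, and so is compact. Thus $A$, $B$
  is a product pair, and we may assume that $B$ is finite.

  Replace $X_2$ by the finite covering corresponding to the kernel of
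  $\pi_1(X_2)\to B$. This multiplies $\deg f$ by $|B|$ and makes $B$
  trivial. Now $f$ and the map $f_0(x,y)=f(x,y_0)$ induce the same
  homomorphism of fundamental groups, so
  $c_N\circ f\simeq c_N\circ f_0$. But $f_0$ factors through~$X_1$,
  whose dimension is less than~$n$, so $\deg f_0=0$. Hence
  \[
    \deg f\cdot (c_N)_*[N]=\deg f_0\cdot (c_N)_*[N]=0 ,
  \]
  and $N$ is not rationally essential.
\end{proof}

\begin{rem}
  The computation is valid over~$\Z$. For any target $N$ and any map
  $f$ as above with $B$ finite, it shows that the integer
  $|B|\cdot\deg f$ annihilates $(c_N)_*[N]\in H_n(B\pi_1(N);\Z)$.
\end{rem}

\section{Three classes of groups}\label{s:alg}

The groups $G$ in Theorem~\ref{t:alg} are infinite. Throughout this
section $A$, $B$ is a product pair in~$G$, and we have to show that
$A$ or $B$ is finite. Note that $A$ and $B$ are normal in~$AB$, and
that each element of $G$ has a positive power in~$AB$.

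\subsection*{Hyperbolic groups}

An infinite hyperbolic group has an element of infinite order, and
every element $g$ of infinite order generates a subgroup of finite
index in its centraliser $C(g)$; see
\cite[III.$\Gamma$.2.22 and III.$\Gamma$.3.10]{BH}.

\begin{proof}[Proof of Theorem~\ref{t:alg}, case \textup{(H)}]
  Some product $ab$ with $a\in A$ and $b\in B$ has infinite order, and
  so has one of its commuting factors, say~$a$. If the subgroup
  $B\subset C(a)$ were infinite, it would contain a power $a^m\neq1$.
  As $a^m\in A\cap B$, we would have $AB\subset C(a^m)$, and $G$ would
  be virtually cyclic.
\end{proof}

\subsection*{Manifolds of rank one}

Let $X$ be a complete, simply connected manifold of non-positive
sectional curvature, with unit tangent bundle $SX$ and sphere at
infinity~$\partial X$. Geodesics are complete and of unit speed. The
rank of a geodesic $\sigma$ is the dimension of its space of parallel
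Jacobi fields, and the rank of $X$, or of a quotient of~$X$, is the
least rank of a geodesic. Thus $\sigma$ has rank at least two exactly
when it carries a parallel unit normal field $W$ with
$R(W,\dot\sigma)\dot\sigma=0$. Passing to a convergent subsequence of
the vectors $W(0)$ shows that it suffices to find such a field on each
interval $[-T,T]$. It also shows that having rank one is an open
condition on~$\dot\sigma(0)$.

For $v\in S_xX$ and $\xi\in\partial X$, let $\angle(v,\xi)$ be the
angle between $v$ and the ray from $x$ to~$\xi$. This is continuous
in $(v,\xi)$. We use two comparison facts.
\begin{enumerate}
\item[(C1)] For $s<t$ one has
  $\angle(\dot\sigma(s),\xi)\leq\angle(\dot\sigma(t),\xi)$. If the two
  angles are equal and lie in $(0,\pi)$, then $\sigma([s,t])$ and the
  rays from its endpoints to $\xi$ bound a flat half-strip
  \cite[II.9.3]{BH}.
\item[(C2)] Two geodesics at bounded distance from each other have the
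  same image or bound a flat strip \cite[II.2.13]{BH}.
\end{enumerate}
These flat regions are totally geodesic, so the inward unit normal
along a side is a parallel Jacobi field.

The next lemma is a form of the known minimality of the boundary
action in rank one, due to Ballmann~\cite{Ballmann}. The device of
turning an angle into a first integral of the geodesic flow is
borrowed from work on higher rank, in particular that of Eberlein and
Heber~\cite{EH}.

\begin{lem}\label{l:angle}
  Let $\Gamma$ be the deck group of a closed manifold covered by~$X$,
  and let $F\subset\partial X$ be closed and $\Gamma$-invariant, with
  at least two points. Then $F$ contains both ends of every rank one
  geodesic.
\end{lem}

\begin{proof}
  The function $\theta(v)=\min_{\xi\in F}\angle(v,\xi)$ is continuous
  on the compact manifold $\Gamma\backslash SX$, and $\theta<\pi$
  because $F$ has two points. Let $\phi_t$ be the geodesic flow. By
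  (C1) we have $\theta\circ\phi_t\geq\theta$ for $t\geq0$. The two
  sides have the same integral with respect to the Liouville measure,
  so they are equal. Hence $\theta$ has a constant value $\theta_0$
  along any given geodesic~$\sigma$.

  Suppose that $\sigma(\infty)\notin F$, so that $0<\theta_0<\pi$.
  Given $T>0$, choose $\xi\in F$ realising the minimum
  at~$\dot\sigma(T)$. Then
  \[
    \theta_0\leq\angle(\dot\sigma(-T),\xi)
    \leq\angle(\dot\sigma(T),\xi)=\theta_0 .
  \]
  By (C1), the segment $\sigma([-T,T])$ is a side of a flat
  half-strip. As $T$ is arbitrary, $\sigma$ has rank at least two. For
  the other end, reverse~$\sigma$.
\end{proof}

We apply the lemma to the fixed points at infinity of a normal
subgroup, in the manner of Chen and Eberlein~\cite{CE}.

\begin{proof}[Proof of Theorem~\ref{t:alg}, case \textup{(N-P)}]
  Let $X$ be the universal covering of~$N$. Suppose that $A$ contains
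  an element $a\neq1$; we show that $B$ is trivial. As $N$ is closed,
  $a$ translates some geodesic~$\ell$. Each $b\in B$ commutes
  with~$a$, so $d(b\ell(t),\ell(t))$ is periodic in~$t$, hence
  bounded. Thus the set $F\subset\partial X$ of points fixed by $B$
  contains both ends of~$\ell$. It is closed and $AB$-invariant, so
  Lemma~\ref{l:angle} applies with $\Gamma=AB$.

  Consequently $B$ fixes both ends of each rank one geodesic, and by
  (C2) it maps that geodesic to itself. Since rank one is an open
  condition and $\dim X\geq2$, there are two rank one geodesics that
  meet in exactly one point. This point is fixed by~$B$. Deck groups
  act freely, so $B$ is trivial.
\end{proof}

\subsection*{Mapping class groups}

Let $G$ be the mapping class group of a closed oriented surface of
positive genus. By a \emph{curve} we mean an isotopy class of
essential simple closed curves. Write $i$ for the geometric
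intersection number and $T_c$ for the Dehn twist about~$c$. Two curves
$c$, $d$ \emph{fill} if $i(c,y)+i(d,y)>0$ for every curve~$y$; taking
$y=d$ gives $i(c,d)>0$. A set of curves with pairwise intersection
number zero is finite. We also use the following basic facts.
\begin{enumerate}
\item[(D1)] A mapping class commuting with $T_c^k$, where $k\geq1$,
  fixes~$c$ \cite[Section~3.3]{FM}.
\item[(D2)] For all curves $c$, $x$, $y$ and all $k\geq1$ one has
  \cite[Proposition~3.4]{FM}
  \[
    k\cdot i(x,c)\, i(c,y)\leq i(T_c^kx,y)+i(x,y).
  \]
\item[(D3)] Filling pairs exist, and only finitely many mapping
  classes fix both curves of a filling pair
  \cite[Propositions~3.5 and~2.8]{FM}.
\end{enumerate}
On the torus these are immediate from linear algebra: there
$G=\mathrm{SL}_2(\Z)$, curves are primitive vectors up to sign, and
$i=|\det|$.

Powers of twists are a standard tool for subgroups of finite index in
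mapping class groups. We have not found the following use of them in
the literature.

\begin{lem}\label{l:twist}
  For every curve $c$, one of the orbits $Ac$ and $Bc$ is finite.
\end{lem}

\begin{proof}
  Write $T_c^k=ab$ with $k\geq1$, $a\in A$ and $b\in B$. Both $a$ and
  $b$ commute with~$ab$, so they fix $c$ by (D1). Since $A$ and $B$
  commute, $a$ then fixes every $x\in Bc$, and $b$ fixes every
  $y\in Ac$. For such $x$, $y$ and all $m\geq1$ we obtain
  \[
    i(T_c^{km}x,y)=i(a^mx,b^{-m}y)=i(x,y).
  \]
  By (D2), $km\cdot i(x,c)\,i(c,y)\leq 2\,i(x,y)$ for all~$m$, so
  $i(x,c)\,i(c,y)=0$. As $x$ and $y$ vary independently, $i(c,\cdot)$
  vanishes on all of $Bc$ or on all of~$Ac$. By invariance of~$i$, any
  two curves in that orbit have intersection number zero, so the orbit
  is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alg}, case \textup{(MCG)}]
  Let $c$, $d$ fill. By Lemma~\ref{l:twist} we may assume that $Ad$ is
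  finite. Choose $k\geq1$ with $T_c^k\in AB$ and put $e=T_c^kd$. As
  $T_c^k$ normalises~$A$, the orbit $Ae$ is finite too. Moreover $d$
  and $e$ fill: if $i(d,y)=i(e,y)=0$, then (D2) with $x=d$ gives
  $i(c,y)=0$, which is impossible because $c$, $d$ fill. The subgroup
  of $A$ fixing $d$ and $e$ thus has finite index in $A$ and is finite
  by (D3). So $A$ is finite.
\end{proof}

\section{Locally symmetric spaces}\label{s:sym}

For completeness we derive the answer to Gromov's question from
Theorem~\ref{t:top}. The use of Zariski density against product pairs
is not new; see de~la~Harpe and Kotschick~\cite[Section~5]{HK}. We
need Borel's density theorem~\cite{Borel}: a lattice in a connected
semisimple Lie group with trivial centre and no compact factors is
Zariski dense, the group being viewed as linear through its adjoint
representation.

\begin{cor}[{\cite[Corollary~4.2]{KL}}]
  A closed, oriented, connected locally symmetric space $N$ of
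  non-compact type is dominated by a non-trivial product exactly when
  one of its finite coverings is a non-trivial Riemannian product.
\end{cor}

\begin{proof}
  A finite covering has non-zero degree, which gives one direction.
  Conversely, let $N$ be dominated by a non-trivial product. It is
  aspherical, hence rationally essential, so by Theorem~\ref{t:top}
  there is a product pair $A$, $B$ of infinite subgroups
  of~$\pi_1(N)$.

  Let $Y=Y_1\times\dots\times Y_r$ be the de~Rham decomposition of the
  universal covering. The identity component of its isometry group has
  finite index and is a product $L=L_1\times\dots\times L_r$, where
  $L_j$ acts on $Y_j$ and is a connected, non-compact simple Lie group
  with trivial centre. Replace $A$ and $B$ by their intersections
  with~$L$. They remain an infinite product pair, and $AB$ is now a
  lattice in~$L$.

  The Zariski closures in $L_j$ of the projections of $A$ and $B$
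  commute. They are normalised by the projection of~$AB$, hence by
  $L_j$ because of Borel's theorem. So each is trivial or all
  of~$L_j$, and since $L_j$ is not Abelian, one of them is trivial.
  Collecting the factors accordingly gives $Y=Y'\times Y''$, with $A$
  acting only on $Y'$ and $B$ only on~$Y''$. Neither factor is a
  point, because $A$ and $B$ are non-trivial. The required covering is
  $AB\backslash Y=(A\backslash Y')\times(B\backslash Y'')$.
\end{proof}

\end{document}
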